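\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathcal G}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}

\title[Quadratic differentials and the precoloring polynomial]{Holomorphic quadratic differentials on graphs and the precoloring polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kenyon and Lam counted the realizations of a generic holomorphic quadratic differential on a graph in which every interior vertex is adjacent to every boundary vertex. We drop this hypothesis. Up to sign, the count is the value at $2$ of the precoloring polynomial, provided the graph avoids an explicit kind of bipartite subgraph; a single such subgraph can make the formula false. The result applies whenever every interior vertex lies in a triangle, and to all finite pieces of the square and hexagonal lattices. It gives the conjectured number of solutions of the graphical scattering equations for every connected graph whose vertices are covered by triangles. We also show that on every graph the space of realizations of a generic differential is smooth.
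\end{abstract}

\maketitle

\section{Introduction}

Let $\G=(V,E)$ be a finite simple graph whose vertices are divided into a set $V_b$ of $k$ \emph{boundary vertices} and a set $V_{int}$ of $n$ \emph{interior vertices}. Throughout, no edge joins two boundary vertices, every interior vertex can be reached from the boundary by a path, and the boundary vertices carry fixed, distinct values $z_v\in\C$.

\begin{definition}
Let $K$ be the space of functions $q:E\to\C$ such that, at each interior vertex $u$,
\begin{equation}\label{qsum}
\sum_{v\sim u} q_{uv}=0.
\end{equation}
A \emph{realization} of $q\in K$ is an extension $z$ of the boundary values to $V$, with different values at the two ends of each edge, such that at each interior vertex $u$
\begin{equation}\label{zsum}
\sum_{v\sim u}\frac{q_{uv}}{z_u-z_v}=0.
\end{equation}
The pair $(q,z)$ is a \emph{holomorphic quadratic differential}.
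\end{definition}

We let $z$ take values in the Riemann sphere $\hat\C$; see Section \ref{Mobius}. The following problem was posed by Kenyon and Lam \cite{KL}.

\begin{problem}\label{prob}
Does a given $q\in K$ have a realization, and how many does it have?
\end{problem}

They solved it for generic $q$ when every interior vertex is adjacent to every boundary vertex. The answer is then $(-1)^n\chi_{\G_{int}}(2-k)$, where $\chi$ is the chromatic polynomial and $\G_{int}$ is the graph induced on the interior. The later extensions described in Section \ref{bkgd} still need one boundary vertex adjacent to the whole interior. Such a vertex makes condition (\ref{qsum}) disappear, but the graphs arising in geometry rarely have one.

In Section \ref{counting} we count realizations without such a vertex. Put
\begin{equation}\label{nu}
\nu(\G)=(-1)^n\sum_{F\subset E(\G_{int})}(-1)^{|F|}\prod_U\bigl(2-b(U)\bigr),
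\end{equation}
where $U$ runs over the components of the graph $(V_{int},F)$ and $b(U)$ is the number of boundary vertices with a neighbor in $U$. Theorem \ref{nonres} shows, for any graph, that $q$ has exactly $\nu(\G)$ realizations counted with multiplicity as soon as certain explicit sums of its values are nonzero. Condition (\ref{qsum}) forces one of these sums to vanish only if $\G$ contains a certain bipartite subgraph: a \emph{block} which is a \emph{pocket}, in the terminology of Section \ref{pockets}. Our main result, Theorem \ref{main}, says that on every other graph a generic $q$ has exactly $\nu(\G)$ distinct realizations, and that no $q$ has more isolated ones. It covers all graphs in which each interior vertex lies in a triangle, and all finite pieces of the square and hexagonal lattices; for these graphs we also show that the realizations are injective.

Part of the argument needs no hypothesis at all. Theorem \ref{smooth} shows that on every graph the realizations of a generic $q$ form a smooth variety. In particular the isolated ones are simple.

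One would like the count to be $\nu(\G)$ whenever it is finite. This is false: Section \ref{example} gives a graph, with just one block that is a pocket, for which $\nu(\G)=2$ and the generic realization is unique. We do not have a corrected formula for all such graphs.

In Section \ref{scattering} we deduce the formula conjectured in \cite{BBFSZ} for the number of solutions of the graphical scattering equations, for all connected graphs whose vertices are covered by triangles. We also show that it does not hold for all the ``copious'' graphs of \cite{BBFSZ}.

\section{Background}\label{bkgd}

Holomorphic quadratic differentials on surface graphs were introduced by Lam and Pinkall \cite{LP}. They describe infinitesimal conformal deformations of triangular meshes, and discrete minimal surfaces \cite{Lam}. In these applications the graph is typically a triangulation or a piece of a lattice.

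If a boundary vertex is adjacent to the whole interior, it can be sent to $\infty$, and the values of $q$ on the remaining edges become unconstrained. Equation (\ref{zsum}) is then the fixed-energy Dirichlet problem of Abrams and Kenyon \cite{AK}. Lutz \cite{Lutz} identified its solutions with the critical points of the master function of a hyperplane arrangement, and counted them with the precoloring polynomial. For a general arrangement the count is due to Varchenko \cite{Var} and Orlik and Terao \cite{OT}. Huh \cite{Huh} extended it to smooth very affine varieties, that is, smooth closed subvarieties of a torus.

For $k=3$, equations (\ref{qsum}) and (\ref{zsum}) are the scattering equations of Cachazo, He and Yuan \cite{CHY}, with some Mandelstam invariants set to zero. These were studied for $2$-trees and hypertrees by Early, Pfister and Sturmfels \cite{EPS}, and for general graphs by Betti, Borovik, Finkel, Sturmfels and Zacovic \cite{BBFSZ}, who conjectured a formula for the number of solutions. Yang \cite{Yang} identified that formula with the signed Euler characteristic of a configuration space, and expressed it by the derivative of the chromatic polynomial at $2$. Both papers prove it when one vertex is adjacent to all the others.

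Huh's theorem does not apply in general, because the configuration space need not be very affine, even when every vertex lies in a triangle. Take a triangular prism, with the vertices of one triangle as boundary and the edges between them deleted. The space has dimension $3$ and its units modulo constants have rank $3$, so if it were very affine it would be a torus. But its Euler characteristic is $-1$.

We count instead with logarithmic Chern classes, a method due to Silvotti \cite{Sil} and to Catanese, Ho\c{s}ten, Khetan and Sturmfels \cite{CHKS}. To pass from multiplicities to distinct, injective realizations we use a change of parameters which makes the equations linear in homogeneous coordinates for $z$. The resulting matrices are those of Kalai's hyperconnectivity matroid \cite{Kalai}, whose relation to the scattering equations is noted in \cite{BBFSZ}.

\section{Preliminaries}

\subsection{M\"obius invariance}\label{Mobius}

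Represent $z_v\in\hat\C$ by a nonzero vector $p_v\in\C^2$, fixed once and for all when $v\in V_b$. Orient the edges arbitrarily, and for an edge $e$ from $u$ to $v$ put $f_e(p)=\det(p_u,p_v)$. Write $f=(f_e)_{e\in E}$ and
\begin{align*}
P&=\{p\in(\C^2)^{V_{int}}: f_e(p)\ne0\text{ for all }e\in E\},\\
X&=\{z\in\hat\C^{V_{int}}: z_u\ne z_v\text{ for all }uv\in E\}.
\end{align*}
The torus $T=(\C^*)^{V_{int}}$ rescales the vectors $p_u$, and $P\to X$ is a principal $T$-bundle. An element $t\in T$ multiplies $f_{uv}$ by $t_ut_v$, where $t=1$ on the boundary. Following paths from the boundary, we see that these products determine $t$. Likewise the map $s\mapsto(s_u+s_v)_{uv\in E}$ is injective on functions $s:V\to\C$ vanishing on $V_b$. Its image is $K^\perp$, so
\[
\dim K=|E|-n.
\]

The form $\sum_e q_e\,df_e/f_e$ on $P$ is $T$-invariant, and its value on the vector field which rescales $p_u$ is $\sum_v q_{uv}$. For $q\in K$ it therefore descends to a regular form $\alpha_q$ on $X$. Where all values are finite,
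\[
\alpha_q=\sum_{uv\in E}q_{uv}\,d\log(z_u-z_v).
\]
This form is unchanged when a M\"obius transformation is applied to all the $z_v$, including the boundary values.

By a realization we mean a zero of $\alpha_q$ in $X$. We write $Z_q$ for the zero scheme. The \emph{multiplicity} of an isolated realization is the length of $Z_q$ there, and the realization is \emph{simple} if this length is one.

A property holds for \emph{generic} $q$ if it holds outside a proper algebraic subset of $K$. Since $K$ is defined over $\R$, it then holds for almost all real $q\in K$.

\subsection{The precoloring polynomial}

Let $\hat\G$ be the graph obtained from $\G$ by joining every pair of boundary vertices. The \emph{precoloring polynomial} \cite{HM,Lutz}
\[
\chi^b_\G(t)=\frac{\chi_{\hat\G}(t)}{t(t-1)\cdots(t-k+1)}
\]
counts the proper $t$-colorings of $\G$ which extend a given coloring of the boundary by distinct colors. Inclusion-exclusion over the interior edges gives
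\[
\chi^b_\G(t)=\sum_{F\subset E(\G_{int})}(-1)^{|F|}\prod_U\bigl(t-b(U)\bigr).
\]
The same inclusion-exclusion computes the Euler characteristic $e(X)$, since a sphere with $b$ points removed has Euler characteristic $2-b$. Thus
\begin{equation}\label{euler}
\nu(\G)=(-1)^n\chi^b_\G(2)=(-1)^ne(X).
\end{equation}

\subsection{Blocks and pockets}\label{pockets}

For $S\subset V$ let $\G[S]$ be the induced subgraph, and let $q(S)$ be the sum of $q$ over its edges. A \emph{leaf} of $S$ is a vertex of degree one in $\G[S]$.

\begin{definition}
A set $S\subset V$ is \emph{admissible} if it contains at most one boundary vertex and $\G[S]$ is connected, with at least one edge. An admissible set $S$ is
\begin{itemize}
\item a \emph{block} if $\G[S]$ has no cut vertex;
\item a \emph{pocket} if $q(S)=0$ for all $q\in K$.
\end{itemize}
We call $q\in K$ \emph{nonresonant} if $q(S)\ne0$ for every block $S$.
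\end{definition}

Blocks are not required to be maximal. A block induces a single edge or a $2$-connected graph, so it has at most two leaves. Nonresonant $q$ exist exactly when no block is a pocket, and in that case a generic $q$ is nonresonant.

Pockets can be recognized directly from the graph.

\begin{lemma}\label{pocketlemma}
An admissible set $S$ is a pocket if and only if $\G[S]$ is bipartite, with classes $A$ and $C$, and there are disjoint sets $R^+,R^-\subset V_{int}\setminus A$ such that $C\subset R^+$ and every edge outside $\G[S]$ which meets $R^+\cup R^-$ joins $R^+$ to $R^-$.
\end{lemma}

The basic case is $R^+=C$, $R^-=\emptyset$: the vertices of $C$ are interior and have all their neighbors in the independent set $A$.

\begin{proof}
By the description of $K^\perp$, the set $S$ is a pocket if and only if there is a function $s$ vanishing on $V_b$ such that $s_u+s_v$ is $1$ on the edges of $\G[S]$ and $0$ on all other edges. Given the sets in the statement, take $s=\pm1$ on $R^\pm$ and $s=0$ elsewhere.

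Conversely, let $s$ be such a function. It vanishes along a shortest path from $V_b$ to $S$, hence at some vertex of $S$. Since $\G[S]$ is connected, $s$ alternates between $0$ and $1$ on it; this defines $A$ and $C$. Every vertex is joined to $S\cup V_b$ by a path with no edge in $\G[S]$, so $s$ takes only the values $0,\pm1$. Put $R^\pm=s^{-1}(\pm1)$.
\end{proof}

By a \emph{piece} of a lattice we mean the graph obtained as follows: $V_{int}$ is any finite set of lattice vertices, $E$ consists of the lattice edges meeting $V_{int}$, and $V_b$ consists of their other endpoints.

\begin{lemma}\label{classes}
If every interior vertex lies in a triangle of $\hat\G$, there are no pockets. If $\G$ is a piece of $\Z^d$, $d\ge2$, or of the hexagonal lattice, every pocket has at least three leaves.
\end{lemma}

\begin{proof}
Let $S$ be a pocket, with the notation of Lemma \ref{pocketlemma}. A vertex of $C$ is interior and has all its neighbors in $A\cup R^-$. This set spans no edge of $\G$ and contains at most one boundary vertex. So the vertex lies in no triangle of $\hat\G$.

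In the lattice case, $C$ lies in one color class of the lattice, say black. Let $\delta$ be one of the unit vectors leading from a black vertex to its neighbors. Choose a black vertex $r\in R^+$ maximizing $\langle r,\delta\rangle$, and let $u=r+\delta$. The other lattice neighbors of $u$ are black and lie strictly further in the direction $\delta$, so they are not in $R^+$. Hence $u\notin R^-$. The edge $ru$ must then belong to $\G[S]$, and $u$ is a leaf of $S$. There are at least three choices of $\delta$, and they give different leaves.
\end{proof}

\subsection{Example with the wrong number of realizations}\label{example}

Let $\G_r$, $r\ge2$, have boundary vertices $b_1,b_2,b_3$, interior vertices $a_1,a_2,a_3,c_1,\dots,c_r$, and edges $a_ib_i$ and $a_ic_j$ for all $i,j$. The interior is both a block and a pocket. For $r=2$ it is the only such set, and $\hat\G_2$ is a $3$-connected cubic graph.

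\begin{proposition}\label{wrong}
We have $\nu(\G_r)=1+(-1)^r$, whereas for generic $q$ the realizations form an affine space of dimension $r-2$.
\end{proposition}

So $\G_2$ has one realization although $\nu=2$, and $\G_3$ has infinitely many although $\nu=0$.

\begin{proof}
The triples $(z_{a_1},z_{a_2},z_{a_3})$ with $z_{a_i}\ne z_{b_i}$ and exactly $j=1,2,3$ distinct entries form sets of Euler characteristic $-1,3,-1$ respectively. The fiber of $X$ over such a triple has Euler characteristic $(2-j)^r$. So $e(X)=-1-(-1)^r$, and (\ref{euler}) gives $\nu(\G_r)$.

Put $s_i=q_{a_ib_i}$. By (\ref{qsum}) we have $s_1+s_2+s_3=0$, and generically all $s_i\neq0$. The form $\sum_i s_i\,dz/(z-z_{b_i})$ has three simple poles on $\hat\C$, hence a single zero $\zeta$. This is the realization of the star with one interior vertex and weights $s_i$.

Let $z$ be a realization of $\G_r$, in a coordinate in which $\zeta$ and all the $z_v$ are finite. A polynomial $h$ of degree at most two satisfies $\frac{h(x)-h(y)}{x-y}=\frac12(h'(x)+h'(y))$. Summing over the edges of any graph gives
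\[
\sum_{u\in V}h(z_u)\sum_{v\sim u}\frac{q_{uv}}{z_u-z_v}=\frac12\sum_{u\in V}h'(z_u)\sum_{v\sim u}q_{uv}.
\]
Only boundary vertices $u$ contribute to either side. Applying this to $\G_r$ and to the star, we get
\[
\sum_i\frac{s_i\,h(z_{b_i})}{z_{b_i}-z_{a_i}}=\sum_i\frac{s_i\,h(z_{b_i})}{z_{b_i}-\zeta}.
\]
The three values $h(z_{b_i})$ are arbitrary, so $z_{a_i}=\zeta$ for all $i$.

When $z_{a_i}=\zeta$ for all $i$, the equations at the $c_j$ follow from (\ref{qsum}). In the coordinates $\xi_j=1/(\zeta-z_{c_j})\in\C$, those at the $a_i$ read
\[
\sum_j q_{a_ic_j}\,\xi_j=-\frac{s_i}{\zeta-z_{b_i}},\qquad i=1,2,3.
\]
These three equations add up to $0=0$, and their matrix has rank two for generic $q$.
\end{proof}

\section{Smoothness}\label{smoothsection}

In this section $\G$ is arbitrary. For $\omega\in\C^E$ put
\[
Q_\omega(p)=\sum_e\omega_ef_e(p).
\]
This polynomial has degree at most two in $p$. Its critical points in $(\C^2)^{V_{int}}$ therefore form an affine space $L_\omega$, possibly empty, directed by the kernel of its Hessian. Define
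\[
W=\{(\omega,p)\in\C^E\times P: dQ_\omega(p)=0\},\qquad \rho(\omega,p)=\bigl(\omega_ef_e(p)\bigr)_{e\in E}.
\]
If $q=\rho(\omega,p)$, then $dQ_\omega=\sum_e q_e\,df_e/f_e$ at $p$. Hence $\rho$ maps $W$ into $K$, and the fiber over $q$ is, as a scheme, the preimage of $Z_q$ in $P$. The torus $T$ acts on $W$ and preserves these fibers, dividing $\omega_{uv}$ by $t_ut_v$.

The scheme $W$ can be singular, so the next theorem does not follow directly from generic smoothness. The proof adapts the Lagrangian argument for the biduality of projective varieties.

\begin{theorem}\label{smooth}
For every graph $\G$ and generic $q\in K$, the scheme $Z_q$ is smooth or empty. In particular every isolated realization is simple.
\end{theorem}

\begin{proof}
The points of $W$ which are singular in their fiber form a $T$-invariant constructible set. Suppose that it dominates $K$. Let $W'$ be an irreducible component of its closure which dominates $K$; it is $T$-invariant because $T$ is connected. Let $\Sigma\subset\C^E$ be the closure of the projection of $W'$.

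Take a general point $(\omega,p)\in W'$. It is singular in its fiber. Moreover $W'$ is smooth there, $\Sigma$ is smooth at $\omega$, the maps $W'\to K$ and $W'\to\Sigma$ are submersions there, and the Hessian of $Q_{\omega'}$ has constant rank for $\omega'\in\Sigma$ near $\omega$.

Let $H$ be the Hessian of $Q_\omega$ and $J_p$ the derivative of $f$ at $p$. The Zariski tangent space of $W$ at $(\omega,p)$ is
\[
\mathcal T=\{(\dot\omega,\dot p): J_p^{\,t}\dot\omega+H\dot p=0\}.
\]
Let $\Lambda\subset\C^E\oplus\C^E$ be the image of $\mathcal T$ under $(\dot\omega,\dot p)\mapsto(\dot\omega,J_p\dot p)$, and let $\Lambda'\subset\Lambda$ be the image of the tangent space of $W'$. For two vectors of $\mathcal T$, the expression $\dot\omega_1\cdot J_p\dot p_2=-\dot p_1\cdot H\dot p_2$ is symmetric. So $\Lambda$ is isotropic for the standard symplectic form, and $\dim\Lambda\le|E|$.

The derivative of $\rho$ factors through the map
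\[
\lambda:\Lambda\to\C^E,\qquad (\dot\omega,\dot f)\mapsto(\dot\omega_ef_e+\omega_e\dot f_e)_{e\in E}.
\]
It sends $\Lambda'$ onto $K$, which has dimension $|E|-n$. It kills the subspace $\Lambda_0\subset\Lambda'$ coming from the $T$-orbit, which has dimension $n$ by Section \ref{Mobius}. Comparing dimensions, we find that $\Lambda'=\Lambda$ is Lagrangian and $\ker\lambda=\Lambda_0$. The kernel of $\mathcal T\to\Lambda$ is $\ker H\cap\ker J_p$. So the Zariski tangent space to the fiber has dimension
\begin{equation}\label{tangentdim}
n+\dim(\ker H\cap\ker J_p).
\end{equation}

It remains to see that the fiber itself has this dimension. The first projection of $\Lambda=\Lambda'$ is the tangent space $T_\omega\Sigma$. Since $\Lambda$ is Lagrangian, its intersection with $0\oplus\C^E$ is the annihilator of that space. This says
\[
J_p(\ker H)=(T_\omega\Sigma)^\perp.
\]
On the other hand the spaces $L_{\omega'}$, for $\omega'\in\Sigma$ near $\omega$, are nonempty of constant dimension, so they form an affine bundle. For every $p'\in L_\omega$ and $\dot\omega\in T_\omega\Sigma$ we can therefore solve $J_{p'}^{\,t}\dot\omega+H\dot p=0$ for $\dot p$. Pairing this equation with $\ker H$ gives
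\[
J_{p'}(\ker H)\subset(T_\omega\Sigma)^\perp.
\]
Thus the rank of $f|_{L_\omega}$ is maximal at $p$, hence constant near $p$. Consequently
\[
M=\{p'\in L_\omega: f(p')=f(p)\}
\]
is, near $p$, a manifold of dimension $\dim(\ker H\cap\ker J_p)$. The map $(t,p')\mapsto t\cdot(\omega,p')$ sends $T\times M$ into the fiber of $\rho$. It is injective, because $f(tp')$ determines $t$. So the dimension of the fiber at $(\omega,p)$ is at least (\ref{tangentdim}), and the fiber is smooth there. This is a contradiction.
\end{proof}

\section{Counting realizations}\label{counting}

We use two standard results. The first is due to Li \cite[Theorems 1.2 and 1.3]{Li}. Consider a finite family of proper smooth subvarieties of a smooth variety $Y$. Suppose that their nonempty intersections are smooth, irreducible and meet cleanly, and that each of these is the transversal intersection of the minimal members of the family containing it. Blow up the members in order of increasing dimension. The result is a smooth variety, in which the preimage of their union is a normal crossing divisor with one smooth component for each member.

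The second is the logarithmic Gauss--Bonnet formula (see \cite{Sil}). If $D$ is a simple normal crossing divisor in a smooth projective variety $\bar X$ of dimension $n$, then the top Chern class of $\Omega^1_{\bar X}(\log D)$ has degree $(-1)^ne(\bar X\setminus D)$.

\begin{theorem}\label{nonres}
On any graph $\G$, a nonresonant $q\in K$ has finitely many realizations, and their multiplicities add up to $\nu(\G)$.
\end{theorem}

\begin{proof}
For each block $S$, let $\Delta_S\subset\hat\C^{V_{int}}$ be the locus where $z$ is constant on $S$. It has codimension $|S|-1$, and $X$ is the complement of the union of the $\Delta_S$. (Without boundary, this is the family of Kuperberg and Thurston; see \cite{Li}.)

A nonempty intersection of these loci is the set $\Delta_\pi$ where $z$ is constant on each part of a partition $\pi$ of $V$, the parts being admissible sets or single vertices. These sets are locally linear, so they meet cleanly. We have $\Delta_S\supset\Delta_\pi$ exactly when $S$ lies in a part of $\pi$. The minimal such $\Delta_S$ thus come from the maximal blocks inside the parts, and their intersection is $\Delta_\pi$. It is transversal, because the numbers $|S|-1$, taken over the maximal blocks of a connected graph on $m$ vertices, add up to $m-1$. Li's theorem now gives a smooth projective variety $\bar X$ in which $\bar X\setminus X$ is a simple normal crossing divisor $D=\bigcup_S D_S$.

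The blowups preceding that of $\Delta_S$ are isomorphisms over its general point. So a local equation of $\{z_u=z_v\}$ vanishes along $D_S$ to order one if $u,v\in S$, and to order zero otherwise. Hence $\alpha_q$ extends to a section of $\Omega^1_{\bar X}(\log D)$ with residue $q(S)$ along $D_S$. The residues are nonzero, so this section does not vanish at any point of $D$. Thus $Z_q$ is closed in $\bar X$, and so is projective.

But $X$ contains no projective curve. Indeed, on such a curve some coordinate $z_u$ would have degree $d_u>0$. Let $v$ be a neighbor of $u$, and let $d_v\ge0$ be the degree of $z_v$. The curve $(z_u,z_v)$ in $\hat\C^2$ has intersection number $d_u+d_v>0$ with the diagonal, which is impossible in $X$.

So $Z_q$ is finite. Its length is the degree of the top Chern class of $\Omega^1_{\bar X}(\log D)$, which is $\nu(\G)$ by (\ref{euler}).
\end{proof}

\begin{theorem}\label{main}
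Suppose that no block of $\G$ is a pocket, and fix any distinct boundary values in $\C$.
\begin{enumerate}
\item[(a)] A generic $q\in K$ has exactly $\nu(\G)=(-1)^n\chi^b_\G(2)$ realizations. They are simple and take their values in $\C$.
\item[(b)] Every $q\in K$ has at most $\nu(\G)$ isolated realizations, counted with multiplicity.
\item[(c)] If every pocket has at least three leaves, all realizations of a generic $q$ are injective on $V$.
\end{enumerate}
All three conclusions hold if every interior vertex lies in a triangle of $\hat\G$, or if $\G$ is a piece of $\Z^d$, $d\ge2$, or of the hexagonal lattice.
\end{theorem}

If every interior vertex is adjacent to all $k\ge2$ boundary vertices, the triangle condition holds and $\chi^b_\G(t)=\chi_{\G_{int}}(t-k)$. We recover the theorem of Kenyon and Lam.

\begin{proof}
A generic $q$ is nonresonant, so Theorems \ref{nonres} and \ref{smooth} give exactly $\nu(\G)$ realizations, all simple. An isolated zero of multiplicity $m$ splits, under a small change of $q$, into nearby zeros of total multiplicity $m$. Since nonresonant $q$ are dense, this gives (b).

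The remaining assertions come from Lemma \ref{collide} below. To finish (a), add an isolated boundary vertex $a'$ with value $\infty$; this changes neither $K$ nor the realizations. When $a'$ is identified with an interior vertex $a$, each block of the resulting graph $\G'$ is a block of $\G$. So the lemma applies, and $z_a\ne\infty$ for generic $q$.

For (c), let $a\in V_{int}$, let $a'\neq a$ be a vertex not adjacent to it, and let $\G'$ be obtained by identifying them. Let $S'$ be a block of $\G'$ and $S\subset V$ its preimage, from which we discard $a$ or $a'$ if it is isolated in $\G[S]$. Then $q'(S')=q(S)$. The set $S$ is admissible, since $S'$ remains connected when the merged vertex is removed. If $S'$ is a single edge, then $\G[S]$ is a path. Otherwise every vertex of $S$ other than $a,a'$ has degree at least two in $\G[S]$. In both cases $S$ has at most two leaves, so it is not a pocket. Hence $q'$ is nonresonant for generic $q$, and the lemma gives $z_a\ne z_{a'}$.

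The last sentence of the theorem follows from Lemma \ref{classes}.
\end{proof}

Let $a$ be an interior vertex and $a'\neq a$ a vertex not adjacent to it. The graph $\G'$ used above is formed by identifying $a$ with $a'$, merging parallel edges and deleting edges between boundary vertices. The merged vertex is a boundary vertex if $a'$ is. Adding the values of $q\in K$ on merged edges gives a function $q'$ satisfying (\ref{qsum}) on $\G'$. The realizations of $q'$ are the zeros of the pullback of $\alpha_q$ to $X\cap\{z_a=z_{a'}\}$.

\begin{lemma}\label{collide}
Suppose that for generic $q\in K$ both $q$ and $q'$ are nonresonant. Then for generic $q$ no realization of $q$ has $z_a=z_{a'}$.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{smoothsection}. Put $g(p)=\det(p_a,p_{a'})$ and
\[
\widetilde W=\{(\omega,p)\in\C^E\times P:\ g(p)=0,\ \ dQ_\omega\wedge dg=0\text{ at }p\}.
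\]
The hypersurface $\{g=0\}\subset P$ is smooth and $T$-invariant. So $\rho$ maps $\widetilde W$ into $K$, and the fiber over $q$ is the preimage in $P$ of the set of realizations of $q'$. By Theorem \ref{nonres}, the general fibers of both $W\to K$ and $\widetilde W\to K$ are finite unions of $T$-orbits. Hence an irreducible subvariety of $W$ or $\widetilde W$ which dominates $K$ has dimension at most $\dim K+n=|E|$.

If the lemma fails, some irreducible component $W'$ of $W\cap\{g=0\}$ dominates $K$. Being $T$-invariant, it has dimension at least $|E|$. It is therefore an irreducible component both of $W$ and of $\widetilde W$. Choose $(\omega,p)\in W'$ lying on no other component of either. We will find a curve through this point which lies in $\widetilde W$ but not in $W$, a contradiction.

Let $\Omega$ be the skew-symmetric matrix, indexed by $V$, with $\Omega_{uv}=\omega_e$ for each edge $e$ from $u$ to $v$, and with zero entries at non-edges. Let $\Omega^\circ$ be its restriction to $V_{int}$. We extend vectors on $V_{int}$ by zero on the boundary. Then
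\[
dQ_\omega(\dot p)=\sum_{u\in V_{int}}\det\Bigl(\dot p_u,\sum_v\Omega_{uv}p_v\Bigr),
\qquad L_\omega=p+\ker\Omega^\circ\otimes\C^2 .
\]
The irreducible set $\{\omega\}\times(L_\omega\cap P)\subset W$ passes through $(\omega,p)$, so it lies in $W'$. Thus $g$ vanishes on $L_\omega$. Write $p_{a'}=c\,p_a$. For $\kappa\in\ker\Omega^\circ$ and $\xi\in\C^2$ we get
\[
0=g(p+\kappa\otimes\xi)=(\kappa_{a'}-c\,\kappa_a)\det(p_a,\xi).
\]
So the linear form $\kappa\mapsto c\,\kappa_a-\kappa_{a'}$ on $\C^{V_{int}}$ vanishes on $\ker\Omega^\circ$. It is therefore given by $\kappa\mapsto\kappa\cdot\Omega^\circ w$ for some vector $w$. Taking $\kappa=w$ and using skew-symmetry gives $w_{a'}=c\,w_a$.

Now put $p^s=p+s\,w\otimes p_a$ for small $s\in\C$. Then
\[
p^s_a=(1+sw_a)\,p_a,\qquad p^s_{a'}=c\,(1+sw_a)\,p_a,
\]
so $g(p^s)=0$. At the point $p^s$ we have
\[
dQ_\omega(\dot p)=s\,\det(c\,\dot p_a-\dot p_{a'},\,p_a),\qquad
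dg(\dot p)=(1+sw_a)\det(c\,\dot p_a-\dot p_{a'},\,p_a).
\]
These two forms are proportional, and the first is nonzero for $s\ne0$. Hence $(\omega,p^s)\in\widetilde W\setminus W$ for all small $s\ne0$, as required.
\end{proof}

As an example, take the piece of $\Z^2$ whose interior is a $2\times2$ square of vertices. Here $b(U)=2|U|$, so only the sets $F$ covering all four vertices contribute to (\ref{nu}). The two perfect matchings contribute $4$ each, the four paths $6$ each, and the full cycle $-6$. So for any eight distinct boundary values, a generic $q$ has exactly $26$ realizations.

\subsection{Chromatic polynomial and scattering equations}\label{scattering}

Let $\H$ be a connected graph on $m$ vertices, without boundary. Its \emph{kinematic space} consists of the functions $q$ satisfying (\ref{qsum}) at every vertex. Its \emph{scattering equations} are (\ref{zsum}) at every vertex, to be solved in the space $\M_{0,m}$ of injective maps $z$ modulo M\"obius transformations. Let $\mu(\H)$ be the number of solutions for generic $q$. The graph is \emph{copious} \cite{BBFSZ} if the variety of solutions $(q,z)$ dominates $\M_{0,m}$, and dominates the kinematic space with finite general fibers.

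For non-bipartite $\H$, the formula of \cite[Conjecture 7.1]{BBFSZ} can be written, following \cite{Yang}, as
\begin{equation}\label{conj}
\mu(\H)=\sum_\pi(-1)^{m-|\pi|}(|\pi|-3)!=\frac{(-1)^{m-3}}{2}\,\chi_\H'(2),
\end{equation}
where $\pi$ runs over the partitions of the vertices into independent sets. (To see the second equality, differentiate $\chi_\H(t)=\sum_\pi t(t-1)\cdots(t-|\pi|+1)$.) The conjecture is stated for all copious graphs in \cite[Conjecture 3.31]{Yang}. The current version of \cite{BBFSZ} assumes in addition that an associated very affine variety $\M_\H$ is smooth.

\begin{corollary}\label{scat}
Let $\H$ be a connected graph in which every vertex lies in a triangle. Then for generic $q$ the scattering equations have finitely many solutions, all simple, and (\ref{conj}) holds. More generally, the same is true if $\H=\hat\G$, where $k=3$ and every pocket of $\G$ has at least three leaves.
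\end{corollary}

Neither copiousness nor smoothness is assumed. The corollary includes the connected graphs of triangulated surfaces and the graphs of the hypertrees in \cite{EPS}.

\begin{proof}
Declare the vertices of one triangle to be the boundary and delete its edges, so that $\H=\hat\G$. By Lemma \ref{classes}, the first assertion is a case of the second. Each $q\in K$ extends uniquely to the three deleted edges so that (\ref{qsum}) holds everywhere. This identifies $K$ with the kinematic space. We can fix the three boundary values by a M\"obius transformation, and by M\"obius invariance the equations at these vertices follow from the others. So the solutions are the injective realizations of $\G$. By Theorem \ref{main} there are $(-1)^{m-3}\chi^b_\G(2)$ of them, all simple. Finally $\chi_\H(t)=t(t-1)(t-2)\chi^b_\G(t)$, so $\chi_\H'(2)=2\chi^b_\G(2)$.
\end{proof}

Copiousness alone does not imply (\ref{conj}).

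\begin{proposition}
Let $\H$ be the complete bipartite graph with sides $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3,c_1,c_2\}$, together with the triangle $b_1b_2b_3$. Then $\H$ is copious and $\mu(\H)\le6$, but the right side of (\ref{conj}) is $7$.
\end{proposition}

\begin{proof}
Sorting colorings by the number of colors used on the $a_i$ gives
\[
\frac{\chi_\H(t)}{t(t-1)(t-2)}=(t-1)^2(t-3)+3(t-2)^2(t-3)(t-4)+(t-3)^3(t-4)(t-5).
\]
This is $-7$ at $t=2$, so the right side of (\ref{conj}) is $7$.

First take the $b_i$ as boundary. There remain $15$ edges, and $\dim K=10$. Order the interior as $a_1,a_2,a_3,c_1,c_2$, and choose for each of these vertices two edges leading to boundary vertices or to earlier vertices. For injective $z$, the matrix of the ten linear equations (\ref{qsum}), (\ref{zsum}) in $q$, restricted to these ten edges, is block triangular with invertible $2\times2$ diagonal blocks. So the solutions $(q,z)$ form a vector bundle of rank $5$ over $\M_{0,8}$. Its total space is irreducible of dimension $10$.

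Now take the $a_i$ as boundary instead, obtaining a graph $\G$. Solutions in $\M_{0,8}$ are injective realizations of $\G$. Let $q$ vanish on the triangle and be otherwise generic in the kinematic space. The system then splits into five stars as in Section \ref{example}. Each has one simple solution, which determines its three weights up to scale, so the five solutions are distinct. This simple injective solution persists for all nearby $q$. The vector bundle therefore dominates the kinematic space, which has the same dimension, and $\H$ is copious.

Every interior vertex of $\G$ is adjacent to all three boundary vertices, and
\[
\nu(\G)=(-1)^5\chi_{\G_{int}}(-1)=6.
\]
Part (b) of Theorem \ref{main} gives $\mu(\H)\le6$.
\end{proof}

The version of the conjecture which assumes that $\M_\H$ is smooth remains open for the graphs not covered by Corollary \ref{scat}. Each of them has a vertex lying in no triangle.

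\medskip
\noindent{\bf Question.} Suppose that some block of $\G$ is a pocket, but that a generic $q$ has finitely many realizations. Can the difference between their number and $\nu(\G)$ be expressed through the pockets and the graphs obtained by contracting them?

\begin{thebibliography}{99}

\bibitem{AK} A. Abrams and R. Kenyon, \emph{Fixed-energy harmonic functions}, Discrete Anal. (2017), Paper No. 18.

\bibitem{BBFSZ} B. Betti, V. Borovik, B. Finkel, B. Sturmfels and B. Zacovic, \emph{Graphical scattering equations}, arXiv:2511.07316.

\bibitem{CHY} F. Cachazo, S. He and E. Y. Yuan, \emph{Scattering equations and Kawai--Lewellen--Tye orthogonality}, Phys. Rev. D 90 (2014), 065001.

\bibitem{CHKS} F. Catanese, S. Ho\c{s}ten, A. Khetan and B. Sturmfels, \emph{The maximum likelihood degree}, Amer. J. Math. 128 (2006), 671--697.

\bibitem{EPS} N. Early, A. Pfister and B. Sturmfels, \emph{Minimal kinematics on $\M_{0,n}$}, arXiv:2402.03065.

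\bibitem{HM} A. M. Herzberg and M. R. Murty, \emph{Sudoku squares and chromatic polynomials}, Notices Amer. Math. Soc. 54 (2007), 708--717.

\bibitem{Huh} J. Huh, \emph{The maximum likelihood degree of a very affine variety}, Compos. Math. 149 (2013), 1245--1266.

\bibitem{Kalai} G. Kalai, \emph{Hyperconnectivity of graphs}, Graphs Combin. 1 (1985), 65--79.

\bibitem{KL} R. Kenyon and W. Y. Lam, \emph{Holomorphic quadratic differentials on graphs and the chromatic polynomial}, arXiv:1803.00115.

\bibitem{Lam} W. Y. Lam, \emph{Discrete minimal surfaces: critical points of the area functional from integrable systems}, Int. Math. Res. Not. (2018), 1808--1845.

\bibitem{LP} W. Y. Lam and U. Pinkall, \emph{Holomorphic vector fields and quadratic differentials on planar triangular meshes}, in Advances in Discrete Differential Geometry, Springer, 2016, 241--265.

\bibitem{Li} L. Li, \emph{Wonderful compactification of an arrangement of subvarieties}, Michigan Math. J. 58 (2009), 535--563.

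\bibitem{Lutz} B. Lutz, \emph{Electrical networks and hyperplane arrangements}, Adv. in Appl. Math. 110 (2019), 375--402.

\bibitem{OT} P. Orlik and H. Terao, \emph{The number of critical points of a product of powers of linear functions}, Invent. Math. 120 (1995), 1--14.

\bibitem{Sil} R. Silvotti, \emph{On a conjecture of Varchenko}, Invent. Math. 126 (1996), 235--248.

\bibitem{Var} A. Varchenko, \emph{Critical points of the product of powers of linear functions and families of bases of singular vectors}, Compositio Math. 97 (1995), 385--401.

\bibitem{Yang} A. X. Yang, \emph{Deletion--contraction properties of graphically stable spaces}, arXiv:2608.11487.

\end{thebibliography}

\end{document}
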